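\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bd}{\partial}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\nc}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}
\title{Groups of wild sphere knots and disk knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the fundamental groups of complements of arbitrary topological embeddings $S^{n-2}\to S^n$. For $n\geq 5$ we classify them completely: they are the countable groups with $H_1\cong\Z$ and $H_2=0$, and a single singular point suffices exactly when the group has weight one. There is a corresponding classification for disk knots with prescribed boundary. For $n=4$ the classification fails. We prove a Wu formula in the infinite cyclic cover of a wild knot, and deduce that some high-dimensional knot groups are not the group of any $2$-sphere in $S^4$, however wild. Finally, we show that the high-dimensional classification for knots with one singular point does hold in $S^4$ among groups with perfect commutator subgroup.
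\end{abstract}

\section{Introduction}

Kervaire \cite{Ke} proved that, for $n\geq 5$, a group is the group of a smooth knot $S^{n-2}\subset S^n$ if and only if it is finitely presented, has $H_1\cong\Z$ and $H_2=0$, and is the normal closure of one element. Friedman \cite{F} showed that these conditions remain necessary for PL knots that are not locally flat. For $n\geq 6$ he also classified the pairs formed by the groups of a locally flat disk knot and of its boundary. When $n=4$, Kervaire's conditions are not sufficient for smooth knots. The obstructions found by Farber, Levine, Hillman, and Hausmann and Weinberger come from Poincar\'e duality or from the Euler characteristic of the compact knot exterior; see \cite{Fa}, \cite{Le} and \cite[Ch.~14]{Hi}.

In this paper we allow all topological embeddings. A wild knot need not have a compact exterior, and familiar consequences of duality do fail for such knots. For example, Liem and Venema \cite{LV} found a $2$-sphere in $S^4$ whose complement has $\pi_1\cong\Z$ and $\pi_2\neq0$; see also \cite{Ve}. Alexander duality survives, and it gives the conditions on $H_1$ and $H_2$. Does anything else restrict the group? We show that the answer is no for $n\geq5$ and yes for $n=4$.

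Section \ref{S: groups} treats $n\geq 5$. Theorem \ref{T: class} says that every countable group with $H_1\cong\Z$ and $H_2=0$ is a knot group, and that those of weight one are exactly the groups of knots with at most one singular point. Theorem \ref{T: disk} is the version for pairs. Compared with \cite{F}, it allows one singular point in the disk. In return it includes $n=5$ and infinitely presented groups, and the boundary knot can be prescribed.

In Section \ref{S: obstruction} we show that part of Poincar\'e duality persists in dimension four with no tameness hypothesis. The infinite cyclic cover of any knot in $S^4$ with finitely generated group carries a linking pairing, and this pairing satisfies a Wu formula (Theorem \ref{T: wu}). It follows that the group $\F_8\rtimes\Z$, which satisfies all of Kervaire's conditions, is not the group of any topological $2$-sphere in $S^4$. It is not even a retract of a finitely generated group of such a sphere, and in particular not of a smooth or PL $2$-knot group (Corollary \ref{C: example}).

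In Section \ref{S: realize} we show that some of the classical obstructions in dimension four nevertheless disappear once one singular point is allowed. Theorem \ref{T: perfect} realizes a large class of extensions of smooth $2$-knot groups by perfect groups. It gives a complete classification for knots in $S^4$ with at most one singular point and perfect commutator subgroup (Corollary \ref{C: perfect}). We do not obtain a classification of all knot groups in $S^4$, and the singular points we construct are in general not PL cone points.

Several ideas are borrowed. Section \ref{S: groups} uses Hopf's theorem as Kervaire did, and uses the clasps of Alexander's horned sphere \cite{Al}. The pairing of Section \ref{S: obstruction} is modeled on Milnor's duality for infinite cyclic covers \cite{Mi}, and the formula it satisfies is modeled on the identity $a^2b=ab^2$ for closed orientable $3$-manifolds. The use of a join in Section \ref{S: realize} is an equivariant form of Dranishnikov's generalized Eilenberg--Borsuk theorem \cite{Dr}.

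\section{Preliminaries and conventions}\label{S: cons}

\paragraph{Basic definitions} A \emph{knot} in $S^n$ is the image of a topological embedding $S^{n-2}\to S^n$. A \emph{disk knot} is the image $J$ of an embedding $D^{n-2}\to D^n$ with $J\cap\bd D^n=\bd J$. In both cases the \emph{group} is the fundamental group of the complement. A point at which the embedding is not locally flat is \emph{singular}. At every other point the knot has a meridian.

We write $G'$ for the commutator subgroup of $G$ and $\nc{x}$ for the normal closure of $x$. Homology has integer coefficients except in Section \ref{S: obstruction}. We refer throughout to the following conditions on a group $G$:
\begin{enumerate}
\item\label{I: count} $G$ is countable,
\item\label{I: H1} $H_1(G)\cong\Z$,
\item\label{I: H2} $H_2(G)=0$,
\item\label{I: weight} $G$ has \emph{weight one}, that is, $G=\nc{m}$ for some $m\in G$.
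\end{enumerate}

\paragraph{Quoted results} Hopf's theorem states that
$$\pi_2(X)\to H_2(X)\to H_2(\pi_1X)\to0$$
is exact for a connected complex $X$.

An open manifold is \emph{simply connected at infinity} if every compact set $C$ lies in a compact set $C'$ such that all loops outside $C'$ contract outside $C$. A contractible open PL $n$-manifold with this property is PL homeomorphic to $\R^n$ if $n\geq5$ (Stallings \cite{St}). It is homeomorphic to $\R^4$ if $n=4$ (Freedman \cite[Corollary 1.2]{Fr}).

\section{Knot groups}\label{S: groups}

\begin{theorem}\label{T: class}
Suppose $n\geq5$. A group $G$ is the group of a knot in $S^n$ if and only if it satisfies \eqref{I: count}--\eqref{I: H2}. It is the group of a knot with at most one singular point if and only if it satisfies \eqref{I: count}--\eqref{I: weight}.
\end{theorem}

\begin{theorem}\label{T: disk}
Suppose $n\geq5$. Let $K\subset S^{n-1}$ be a locally flat knot with meridian $\mu$, and let $\phi:\pi_1(S^{n-1}-K)\to G$ be a homomorphism. The following are equivalent.
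\begin{enumerate}
\item[(a)] $K$ bounds a disk knot in $D^n$, locally flat except possibly at one interior point, whose group is $G$ and for which inclusion induces $\phi$.
\item[(b)] $G$ satisfies \eqref{I: count}--\eqref{I: H2}, and $G=\nc{\phi(\mu)}$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of necessity]
This part is standard, and it is valid for $n=4$ as well. A knot complement is a manifold, so its group is countable. It has the homology of a circle by Alexander duality, so \eqref{I: H1} holds, and \eqref{I: H2} follows from Hopf's theorem. Adding the cone on the boundary of a disk knot gives a knot with the same group, so the same conditions hold for disk knots.

Suppose there is at most one singular point. A loop in the complement contracts in $S^n$, or $D^n$, by a null-homotopy missing that point. Subdivide the null-homotopy into small squares, each of which misses the knot or lies in a flattening chart, and push their edges off the knot. This writes the loop as a product of conjugates of powers of meridians. The nonsingular part of the knot is connected, so all meridians are conjugate up to inversion.
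\end{proof}

Sufficiency rests on the following construction, in which the boundary knot may be wild.

\begin{proposition}\label{P: extend}
Let $n\geq5$, let $K\subset S^{n-1}$ be a knot, and put $V=S^{n-1}-K$. Let $G$ be countable with $H_2(G)=0$. Suppose that $\phi:\pi_1V\to G$ induces an isomorphism on $H_1$ and that its image normally generates $G$. Then $K$ bounds a disk knot $J\subset D^n$ with group $G$ for which inclusion induces $\phi$. If $K$ is locally flat, then $J$ is locally flat except possibly at one interior point.
\end{proposition}

\begin{proof}
Write $S=S^{n-1}$. We construct parallelizable manifolds $M_1,M_2,\dots$. The manifold $M_k$ is $S\times[0,k]$ with finitely many $1$- and $2$-handles attached at the top, away from $K\times\{k\}$. Put $W_k=M_k-(K\times[0,k])$. We also construct homomorphisms $\rho_k:\pi_1W_k\to G$ extending $\phi$. Start with $M_1=S\times[0,1]$.

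To obtain $M_{k+1}$, lengthen the product to $S\times[0,k+1]$ and attach further handles, with framings that preserve parallelizability. In this way we can add to $\pi_1W_k$ finitely many generators, with any images in $G$, and finitely many relations that hold in $G$. The direct limit of the groups obtainable in this way is $G$. Since homology commutes with direct limits and $H_2(G)=0$, we can make any finite set of classes of $H_2(W_k)$ vanish in $H_2(\pi_1W_{k+1})$. By Hopf's theorem they are then spherical in $W_{k+1}$.

Let $C_2\to C_1$ be the handle chain complex of $(M_k,S)$, which is also that of $(W_k,V)$. Its kernel $Z=H_2(W_k,V)$ is a finitely generated direct summand of the free abelian group $C_2$. The map $H_1(V)\to H_1(W_k)$ is injective because $\phi$ is injective on $H_1$, so every element of $Z$ comes from $H_2(W_k)$. Apply the preceding paragraph to lifts of a basis of $Z$. We obtain a homomorphism
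$$\sigma:C_2\to\pi_2(W_{k+1})$$
such that $\sigma(z)$ and $z$ have the same image in $H_2(W_{k+1},V)$ for all $z\in Z$. We also put the $k$th element of $G$ into the image of $\rho_{k+1}$, and we kill one prescribed element of $\ker\rho_k$. These choices can be scheduled so that every element of every $\ker\rho_j$ is eventually killed.

Now embed $M_k$ in $M_{k+1}$ as follows. Use the identity on $S\times[0,k]$, and run each $1$-handle up through the collar and over its copy in $M_{k+1}$. Do the same with the core of each $2$-handle $e$, but tube this core to a sphere representing $-\sigma(e)$. The spheres can be pushed off $S\times[0,k]$ and the $1$-handles. Since $n\geq5$, general position makes the new cores disjointly embedded disks in $W_{k+1}$ that meet the part already embedded only in their boundaries. The framing of each attaching circle extends over the new core: the obstruction lies in $\pi_1SO(n-2)=\Z/2$ and equals $w_2(\sigma(e))=0$. Thickening the cores gives the embedding.

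This embedding meets $K\times[0,k+1]$ exactly in $K\times[0,k]$. It induces the expected map $\pi_1W_k\to\pi_1W_{k+1}$, and it induces zero on $H_2(M_k,S)$.

Let $M=\bigcup M_k$. It contains $A=K\times[0,\infty)$ as a closed subset, and
$$\pi_1(M-A)=\varinjlim\pi_1W_k\cong G.$$
By van Kampen's theorem, $\pi_1M$ is the quotient of $G$ by the normal closure of the image of $\phi$, so it is trivial. Also $H_2(M,S)=0$ by construction, and $H_i(M,S)=0$ for $i\geq3$ because there are no higher handles. Hence $D^n\cup_SM$ is contractible.

Each $D^n\cup M_k$ is a regular neighborhood of a $2$-complex, so its complement in $D^n\cup M$ is simply connected by general position. By Stallings's theorem $D^n\cup M$ is PL homeomorphic to $\R^n$. Thus $M\cup\{\infty\}$ is an $n$-ball with boundary $S$, and we take $J=A\cup\{\infty\}$.
\end{proof}

When $G$ does not have weight one, we need a wild knot to start from.

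\begin{lemma}\label{L: horns}
If $G$ is countable and $H_1(G)\cong\Z$, then there is a knot in $S^3$ whose group maps onto $G$.
\end{lemma}

\begin{proof}
Call the image of an element in $H_1(G)=\Z$ its degree, and list the elements of degree one as $g_1,g_2,\dots$. They generate $G$ and are permuted by conjugation. So every element of $G'$ is a product of commutators of elements of degree one.

We work with PL maps $\gamma:S^1\to S^3$ that are injective except over finitely many \emph{vertices}, each with finite preimage. Each such map comes with a homomorphism $\pi_1(S^3-\gamma(S^1))\to G$ that gives every oriented meridian degree one. Let $\gamma_1$ be a figure eight, with a homomorphism that has cyclic image.

A vertex can be split as follows. Let $B$ be a small ball around it that meets the graph in a cone. Divide the edges at the vertex into two classes, each having as many incoming as outgoing edges, and let $e\subset\bd B$ be a circle separating the classes. The image of $e$ in $G$ has degree zero, so it is a product $\prod_{i=1}^r[a_i,b_i]$ with all $a_i,b_i$ of degree one. We may include a trivial factor $[g_k,g_k]$ for any given $k$.

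Pull the vertex apart into two vertices, one for each class. Attach $r$ loops inside $B$ to each, so that the $i$th loop at one vertex clasps the $i$th loop at the other, as in the first stage of the horned sphere. Up to homotopy, the complement of the new graph in $B$ is a union of two pieces along an annulus with core $e$. One piece is the punctured sphere $\bd B-\gamma(S^1)$. The other is $D^2\times I$ with its two ends and $r$ clasped pairs of arcs removed. The group of the second piece is free on the meridians of the $2r$ loops, and $e$ is the product of the $r$ commutators of clasped meridians. So the homomorphism extends, with values $a_i,b_i$ on these meridians. Orient the loops so that their oriented meridians have degree one, and insert them into passages of $\gamma$ through their vertices.

Let $I_1,\dots,I_d$ be the components of $\gamma^{-1}(B)$. Split off the edges that come from $I_1$, inserting the new loops into $I_1$ and $I_2$. Then, in a smaller ball, split off all the edges that come from $I_2$, and continue in this way. The resulting map agrees with $\gamma$ outside $\gamma^{-1}(B)$, and the preimage of each of its vertices in $B$ lies in a single $I_j$.

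Pass from $\gamma_k$ to $\gamma_{k+1}$ by doing this at every vertex, using the factor $[g_k,g_k]$. Choose the balls inside those of the previous step, of diameter less than $\epsilon_k$, and so small that all the $I_j$ have diameter less than $1/k$. Then $\gamma_{k+1}$ separates any two points at distance at least $1/k$, and it is $\epsilon_k$-close to $\gamma_k$. If the $\epsilon_k$ are successively chosen small enough, the maps $\gamma_k$ converge to an embedding. Let $K$ be its image.

The unions of $\gamma_k(S^1)$ with the balls of step $k$ decrease to $K$. Their complements are homotopy equivalent to those of the graphs $\gamma_k(S^1)$. Our homomorphisms are compatible, so they define a homomorphism $\pi_1(S^3-K)\to G$. Its image contains every $g_k$.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorems \ref{T: class} and \ref{T: disk}]
Under (b), the element $\phi(\mu)$ generates $H_1(G)$. So Theorem \ref{T: disk} follows from Proposition \ref{P: extend}.

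If $G$ satisfies \eqref{I: count}--\eqref{I: weight}, apply Theorem \ref{T: disk} to the unknot, sending its meridian to a normal generator of $G$. Capping off with a standard disk pair gives a knot with group $G$ and at most one singular point.

If $G$ satisfies only \eqref{I: count}--\eqref{I: H2}, suspend the knot of Lemma \ref{L: horns} $n-4$ times. Suspension does not change the homotopy type of the complement, so we get a knot $K\subset S^{n-1}$ whose group maps onto $G$. This epimorphism is an isomorphism on $H_1$, since both groups have $H_1\cong\Z$. Apply Proposition \ref{P: extend} and cap off with the cone on $(S^{n-1},K)$.
\end{proof}

\section{An obstruction in dimension four}\label{S: obstruction}

In this section $U$ is an oriented smooth $4$-manifold without boundary that has the integral homology of a circle and finitely generated fundamental group. It need not be the interior of a compact manifold. The example to keep in mind is the complement of any knot in $S^4$ whose group is finitely generated.

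Chains, homology, cohomology and intersection numbers now have coefficients in $\F=\Z/2$. Let $\widetilde U$ be the infinite cyclic cover of $U$, let $t$ generate its deck group, and put $\Lambda=\F[t,t^{-1}]$. The exact sequence \cite{Mi}
$$\cdots\to H_i(\widetilde U)\xrightarrow{\,t-1\,}H_i(\widetilde U)\to H_i(U)\to H_{i-1}(\widetilde U)\to\cdots$$
shows that $t-1$ is surjective on $H_1(\widetilde U)$ and on $H_2(\widetilde U)$. As $\pi_1U$ is finitely generated, $H_1(\widetilde U)$ is a finitely generated module over the principal ideal domain $\Lambda$. It is therefore a torsion module, and so finite. Fix a positive power $\tau$ of $t$ that acts trivially on $H_1(\widetilde U)$, and hence on $H^1(\widetilde U)$.

The module $H=H_2(\widetilde U)$ can be very large. However, no nonzero element of $\Lambda$ is divisible by every power of $t-1$, so
\begin{equation}\label{E: hom}
\Hom_\Lambda(H,\Lambda)=0.
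\end{equation}
This will take the place of compactness.

\begin{lemma}\label{L: vanish}
The intersection form vanishes on $H_2(\widetilde U)$. It also vanishes on $H_2(\widehat U)$ for every connected double cover $p:\widehat U\to\widetilde U$.
\end{lemma}

\begin{proof}
For $v\in H$, the formula $u\mapsto\sum_i(t^iu\cdot v)t^{-i}$ defines a $\Lambda$-homomorphism $H\to\Lambda$. The sum is finite because cycles are compact. By \eqref{E: hom} this homomorphism is zero, which proves the first claim.

Let $a\in H^1(\widetilde U)$ classify $\widehat U$. Since $\tau^*a=a$, the map $\tau$ lifts to a diffeomorphism $T$ of $\widehat U$. The Gysin sequence
$$H\xrightarrow{\ \tr\ }H_2(\widehat U)\xrightarrow{\ p_*\ }H\xrightarrow{\ a\cap\ }H_1(\widetilde U)$$
is exact, where $\tr$ is the transfer. Fix $z'\in H_2(\widehat U)$. We have $\tr(v)\cdot z'=v\cdot p_*z'=0$ for every $v\in H$. Hence $\ell(p_*z)=z\cdot z'$ defines a linear function $\ell$ on $\ker(a\cap)$. We must show that $\ell=0$. For any $u=p_*z$,
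\begin{equation}\label{E: far}
\ell(\tau^ju)=T^jz\cdot z'=0\qquad\text{when $|j|$ is large.}
\end{equation}

Let $H_0$ be the set of $u\in H$ such that $c\cap u=0$ for all $c\in H^1(\widetilde U)$. It is a $\Lambda$-submodule contained in $\ker(a\cap)$. It contains $(\tau-1)H$, because $\tau$ acts trivially on $H_1$ and $H^1$. By \eqref{E: far}, applied to finitely many translates of $u$, the sum $\psi(u)=\sum_i\ell(t^iu)t^{-i}$ is finite for $u\in H_0$. Thus $\psi:H_0\to\Lambda$ is a $\Lambda$-homomorphism.

By \eqref{E: hom}, $\psi\circ(\tau-1)$ vanishes on $H$. Since $\Lambda$ is a domain, $\psi=0$. So $\ell$ vanishes on $H_0$, and therefore $\ell(\tau u)=\ell(u)$ for all $u\in\ker(a\cap)$. Now \eqref{E: far} gives $\ell=0$.
\end{proof}

We can now define linking numbers. Given a $1$-cycle $y$ in $\widetilde U$, choose a $2$-chain $c$ with $\bd c=y+\tau y$, and put
$$y_+=\sum_{j\geq0}\tau^jc,\qquad y_-=\sum_{j<0}\tau^jc.$$
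These are locally finite chains, each with boundary $y$. For a compact $2$-cycle $v$ disjoint from $y$, set $\lk_\pm(y,v)=y_\pm\cdot v$. By Lemma \ref{L: vanish}, this does not depend on $c$. It is unchanged if $v$ is moved by a homology that misses $y$. If $y'$ also misses $v$ and $y+y'=\bd B$, we may use $c+B+\tau B$ for $y'$. This gives
\begin{equation}\label{E: change}
\lk_\pm(y,v)+\lk_\pm(y',v)=B\cdot v.
\end{equation}
Since $y_++y_-$ is a locally finite cycle, it follows that
$$b(y,v)=\lk_+(y,v)+\lk_-(y,v)$$
defines a bilinear pairing $b:H_1(\widetilde U)\times H_2(\widetilde U)\to\F$. It satisfies $b(ty,tv)=b(y,v)$.

\begin{theorem}\label{T: wu}
For all $a\in H^1(\widetilde U)$ and $u\in H_2(\widetilde U)$,
$$\langle a\cup a,u\rangle=b(a\cap u,u).$$
\end{theorem}

\begin{proof}
We may assume that $a\neq0$. Represent $u$ by a closed connected embedded surface $S$, possibly nonorientable. Its normal Euler number is congruent to $u\cdot u=0$ modulo $2$. Taking connected sums with small standard projective planes, whose normal Euler numbers are $\pm2$, we make it zero.

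The normal bundle of $S$ is then the sum of a trivial line bundle and a line bundle $L$. We have $w_1(L)=w_1(S)$ because $\widetilde U$ is orientable. So $S$ has a neighborhood $L\times\R$ in which it is the zero section of $L\times\{0\}$. Put $S^\pm=S\times\{\pm1\}$.

Let $x\subset S$ be the zero set of a transverse section of the line bundle classified by $a|_S$, and put $x^\pm=x\times\{\pm1\}$. Then $x$ represents $a\cap u$. Wu's formula on the surface $S$ gives
$$\langle a\cup a,u\rangle=\langle w_1(S),x\rangle=\langle w_1(L),x\rangle.$$
Perturb the chain $x\times[-1,1]$ in the $L$ direction, keeping its boundary fixed. It then meets $S$ in the zeros of a section of $L$ over $x$. By \eqref{E: change},
\begin{equation}\label{E: twist}
\lk_+(x^+,S)+\lk_+(x^-,S)=\langle a\cup a,u\rangle.
\end{equation}

Now pass to the double cover $\widehat U$ classified by $a$, and let $T$ be a lift of $\tau$. The part of the preimage of $S^\pm$ on which our section is positive is a $2$-chain $\widehat S^\pm$. It covers $S^\pm-x^\pm$ once, and its boundary is $\tr x^\pm$. Choose chains $c^\pm$ with $\bd c^\pm=x^\pm+\tau x^\pm$. For large $k$, put
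$$C^-=\sum_{j=0}^{k-1}\tau^jc^-,\qquad C^+=\sum_{j=-k}^{-1}\tau^jc^+.$$
Place these chains in general position with respect to each other and to $S^\pm$, keeping their boundaries fixed. Then
$$z=\widehat S^-+\tr C^-+T^k\widehat S^-,\qquad z'=\widehat S^++\tr C^++T^{-k}\widehat S^+$$
are compact cycles in $\widehat U$.

We compute $z\cdot z'$ term by term. For large $k$, the last term of each cycle misses the other cycle. The chains $\widehat S^-$ and $\widehat S^+$ are disjoint. The chains $\tr C^-$ and $\tr C^+$ meet in an even number of points. Each point of $C^\mp\cap S^\pm$ lifts to exactly one point of $\tr C^\mp\cap\widehat S^\pm$. So Lemma \ref{L: vanish} gives
$$0=z\cdot z'=C^-\cdot S^++C^+\cdot S^-=\lk_+(x^-,S^+)+\lk_-(x^+,S^-).$$

The homology $S\times[0,1]$ misses $x^-$, and $S\times[-1,0]$ misses $x^+$. Hence $\lk_+(x^-,S)=\lk_-(x^+,S)$. Substituting in \eqref{E: twist} gives $b(x^+,S)=\langle a\cup a,u\rangle$.
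\end{proof}

The formula yields a condition on the group alone. For a group $G$ with $G/G'\cong\Z$, let $A=G'/G''$ be its Alexander module. Put $P=A/2A$, and let $P_0\subset P$ be the image of $\{y\in A:2y=0\}$. Let $P^*=\Hom(P,\F)$, with the action $(tf)(y)=f(t^{-1}y)$.

\begin{corollary}\label{C: module}
Let $G$ be a retract of $\pi_1U$ with $G/G'\cong\Z$. Then $P_0$ is a quotient of a $\Lambda$-submodule of $P^*$. In particular, if $2A=0$, then $A\cong A^*$.
\end{corollary}

\begin{proof}
Let $X$ be a $2$-complex with group $G$, and map it to $U$ so as to induce the inclusion of the retract. This map is an isomorphism on integral $H_1$, so it lifts to a map $i:\widetilde X\to\widetilde U$ of infinite cyclic covers. The retraction shows that every $a\in H^1(\widetilde X)$ extends to $\widetilde U$.

The Bockstein $\beta:H_2(\widetilde X)\to H_1(\widetilde X)=P$ has image $P_0$, and $\langle a\cup a,u\rangle=\langle a,\beta u\rangle$. By Theorem \ref{T: wu} and naturality,
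$$\langle a,\beta u\rangle=b\bigl(i_*(a\cap u),i_*u\bigr)$$
for all $a\in H^1(\widetilde X)$ and $u\in H_2(\widetilde X)$. So $\beta$ vanishes on the kernel of the $\Lambda$-homomorphism
$$H_2(\widetilde X)\to P^*,\qquad u\mapsto b(i_*(\,\cdot\,),i_*u).$$
This proves the first statement. If $2A=0$, then $A=P=P_0$ is finite and has the same order as $P^*$, which gives the second.
\end{proof}

\begin{corollary}\label{C: example}
Let $A=\F[t]/(t^3+t+1)\cong\F_8$, and let $G=A\rtimes\langle t\rangle$. Then $G$ is the group of a smooth knot in $S^n$ for every $n\geq5$. It is not the group of any knot in $S^4$, and it is not a retract of the group of any knot in $S^4$ whose group is finitely generated.
\end{corollary}

\begin{proof}
The group $G$ is finitely presented. Since $t-1$ is invertible on $A$, we have $G'=A$ and $G=\nc{t}$. Let $\omega$ be a root of $t^3+t+1$; it has order $7$. The eigenvalues of $t$ on $A$ are $\omega,\omega^2,\omega^4$. Those on $H_2(A;\Z)=\bigwedge^2A$ are $\omega^3,\omega^5,\omega^6$. None of them is $1$, so the Wang sequence gives $H_2(G;\Z)=0$. Kervaire's theorem now gives the first claim.

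The minimal polynomial of $t$ on $A^*$ is $t^3+t^2+1$, so $A\not\cong A^*$. The other claims follow from Corollary \ref{C: module}.
\end{proof}

Thus the hypothesis $n\geq5$ cannot be weakened to $n\geq4$ in Theorem \ref{T: class} or in Theorem \ref{T: disk}.

\section{Realizing groups in dimension four}\label{S: realize}

We return to integer coefficients. The obstruction of Section \ref{S: obstruction} depends only on the Alexander module, which is unchanged on passing to an extension with perfect kernel. We now realize such extensions.

\begin{theorem}\label{T: perfect}
Let $\Sigma\subset S^4$ be a smooth knot with group $\pi$ and meridian $\mu$. Let $G=\nc{m}$ be a countable group, and let $p:G\to\pi$ be an epimorphism with $p(m)=\mu$. Suppose that the kernel $Q$ of $p$ is perfect and that $H_0(\pi;H_2(Q))=0$. Then $G$ is the group of a knot in $S^4$ with at most one singular point.
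\end{theorem}

We will find an open set $O\subset S^4$, homeomorphic to $\R^4$, which contains all of $\Sigma$ except one point $q$ and has $\pi_1(O-\Sigma)\cong G$. Let $E$ be the exterior of $\Sigma$, so that $S^4=E\cup(\Sigma\times D^2)$ and $\bd E=\Sigma\times S^1$. We take basepoints on $\Sigma\times\{1\}$, and we write $\mu$ for any of the circles $\{x\}\times S^1$.

A \emph{splitting} consists of the following data.
\begin{itemize}
\item A decomposition $E=W\cup N$ into compact connected codimension-zero submanifolds that meet along their common frontier $S$. We require that $S$ be connected, that $\pi_1S\to\pi_1W$ be onto, and that $N\cap\bd E=\Delta\times S^1$ for a disk $\Delta\subset\Sigma$ around $q$.
\item A homomorphism $\rho:\pi_1W\to G$ such that $\rho(\mu)=m$ and $p\rho$ is induced by inclusion.
\end{itemize}
For example, $W$ can be a collar on $(\Sigma-\operatorname{int}\Delta)\times S^1$. We put $\widehat N=N\cup(\Delta\times D^2)$, so that $\pi_1\widehat N=\pi_1N/\nc{\mu}$.

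Call a splitting \emph{full} if $\pi_1S\to\pi_1N$ is also onto. Let $L_W$ and $L_N$ be the kernels of the maps from $\pi_1S$ to $\pi_1W$ and $\pi_1N$. For a full splitting, van Kampen's theorem gives $\pi=\pi_1S/L_WL_N$. Hence $\pi_1N\to\pi$ is onto, and the maps
\begin{equation}\label{E: full}
L_N\to\ker(\pi_1W\to\pi),\qquad L_W\to\ker(\pi_1N\to\pi)
\end{equation}
are onto.

There are two elementary ways to enlarge $W$ and extend $\rho$.

\paragraph{Adding generators} Transfer to $W$ a neighborhood of an arc in $N$ with ends on $S$. This leaves $\pi_1N$ unchanged and adds a free generator $y$ to both $\pi_1S$ and $\pi_1W$. We may take $\rho(y)$ to be any lift of the class of $y$ in $\pi$. By using arcs that generate $\pi_1N$, we can make any splitting full. By using a small arc parallel to $S$, we get $y\in L_N$ with $\rho(y)$ any prescribed element of $Q$.

\paragraph{Adding relations} Take finitely many elements of $L_N$ that are killed by $\rho$. They are represented by curves in $S$ that bound generically immersed disks in $N$. Transfer a regular neighborhood of these disks to $W$. This kills the given elements in $\pi_1W$ and adds a free generator for each double point, so $\rho$ extends. Only $1$- and $2$-handles have been attached to $W$. Therefore the new frontier is connected and its group maps onto the new $\pi_1W$, and we again have a splitting.

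\medskip
These moves create loops in $\widehat N$. The next lemma is what allows us to get rid of them in the limit.

\begin{lemma}\label{L: cut}
Every full splitting $(W,N,\rho)$ extends to a splitting $(W',N',\rho')$ such that $N'\subset N-S$, the disk $\Delta'$ is as small as we please, and $\pi_1\widehat N'\to\pi_1\widehat N$ is trivial.
\end{lemma}

\begin{proof}
Put $\Pi=\pi_1N$ and $\Gamma=\pi_1\widehat N$. Let $X=EG/Q$. This is a $K(Q,1)$ on which $\pi$ acts freely, with quotient $K(G,1)$. The group of $W\cup\bd E$ is $\pi_1W$. So $\rho$ is realized by a $\pi$-equivariant map to $X$ from the preimage of $W\cup\bd E$ in the universal cover of $E$.

Let $\Pi$ act on $X$ through $\pi$, on the discrete set $\Gamma$ by translation, and hence on the join $J=X*\Gamma$. Let $\widetilde N$ be the universal cover of $N$. Our map gives a $\Pi$-equivariant map from the preimage of $\bd N$ in $\widetilde N$ to $X\subset J$. We claim that it extends to an equivariant map $\widetilde N\to J$.

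The space $J$ is a union of cones on $X$, one for each element of $\Gamma$. So it is simply connected, and $H_{i+1}(J)=H_i(Q)\otimes I$ for $i\geq1$, where $I$ is the augmentation ideal of $\Z\Gamma$. As $Q$ is perfect, $J$ is $2$-connected and $\pi_3J=H_2(Q)\otimes I$. The only obstruction to the extension therefore lies in
$$H^4(N,\bd N;\pi_3J)\cong H_0(\Pi;H_2(Q)\otimes I).$$
The subgroup $\nc{\mu}\subset\Pi$ acts trivially on $I$. It maps onto $\pi$, because $\Pi$ does and $\mu$ normally generates $\pi$. So the coinvariants of this subgroup are already $H_0(\pi;H_2(Q))\otimes I=0$, and the claim follows.

The join coordinate descends to a function $h:N\to[0,1]$ that vanishes on $\bd N$. Over $\{h<1\}$ we have an equivariant map to $X$. Over $\{h>0\}$ we have a locally constant equivariant map to $\Gamma$, so every loop in $\{h>0\}$ is trivial in $\Gamma$. Choose a compact codimension-zero submanifold $Z\subset\{h>0\}$ whose interior contains $\{h=1\}$. Remove neighborhoods of arcs from $Z$ until each of its components has connected boundary. The map to $X$ extends equivariantly over these arcs because $X$ is connected.

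Now $Y=N-\operatorname{int}Z$ is connected. The map to $X$ extends $\rho$ to a homomorphism $\rho':\pi_1(W\cup Y)\to G$ such that $p\rho'$ is induced by inclusion.

Since $\pi_1S\to\pi_1W$ is onto, $\pi_1(W\cup Y)$ is generated by finitely many loops $\alpha_i$ in $Y$. We can choose them to be trivial in $\Gamma$. Indeed, $\nc{\mu}$ maps onto $\pi$, so $\ker(\Pi\to\pi)$ maps onto $\Gamma$. By \eqref{E: full}, $L_W$ then maps onto $\Gamma$. Multiplying $\alpha_i$ by a suitable element of $L_W$ makes it trivial in $\Gamma$ without changing it in $\pi_1(W\cup Y)$.

Embed the $\alpha_i$ as a wedge of circles in the interior of $Y$. Join the wedge point by one arc to each component of $Z$, and by one arc to the circle $\{q\}\times S^1$. Let $N'$ be the union of $Z$ with a thin regular neighborhood of this graph, the circle included. Let $W'$ be the closure of $E-N'$.

Then $N'$ and its frontier $S'$ are connected. By general position $\pi_1W'\cong\pi_1(W\cup Y)$. Each $\alpha_i$ has a parallel copy in $S'$, so $\pi_1S'\to\pi_1W'$ is onto. Finally, $\pi_1N'$ is generated by $\mu$, the $\alpha_i$ and loops in $Z$, all of which are trivial in $\Gamma$.
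\end{proof}

\begin{proof}[Proof of Theorem \ref{T: perfect}]
We construct full splittings $(W_k,N_k,\rho_k)$, each extending the previous one. Start with any full splitting, and suppose the $k$th has been constructed. Its kernel $L_N$ is the normal closure of finitely many elements $\delta_j$, and each $\rho_k(\delta_j)$ lies in $Q$.

Since $Q$ is perfect, $Q=[Q,G]$. The conjugates of $m$ generate $G$, so $Q$ is generated by commutators $[x,gmg^{-1}]$ with $x\in Q$ and $g\in G$. For such a commutator, write $g=x'\rho_k(s)$ with $x'\in Q$ and $s\in\pi_1S_k$. Add generators $y,y'\in L_N$ with images $x,x'$. Then
$$[\,y,\ y's\mu s^{-1}y'^{-1}\,]$$
lies in $L_N\cap\nc{\mu}$ and maps to the given commutator. So, after adding finitely many generators, we find elements $\eta_j\in L_N\cap\nc{\mu}$ such that each $\delta_j\eta_j$ is trivial in $G$. Add the $\delta_j\eta_j$ as relations.

At the same time, add a generator that maps to the $k$th element of $Q$, and kill one prescribed element of $\ker\rho_k$. The latter is possible because, by \eqref{E: full}, such an element is represented by an element of $L_N$. Then make the splitting full, apply Lemma \ref{L: cut}, and make the result full again. This is the next splitting. We schedule the prescribed elements so that every element of every $\ker\rho_k$ is eventually killed, and we let the disks $\Delta_k$ shrink to $q$.

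Let $C=\bigcap\widehat N_k$ and $O=S^4-C$. Then
$$O=\Bigl(\bigcup W_k\Bigr)\cup\bigl((\Sigma-\{q\})\times D^2\bigr),$$
and $\Sigma-\{q\}$ is a smooth plane, closed in $O$. The limit of the $\rho_k$ is injective by construction. Its image contains $Q$ and maps onto $\pi$. Hence $\pi_1(O-\Sigma)\cong G$, and $\pi_1O\cong G/\nc{m}=1$.

The sets $\widehat N_k$ are connected and the maps $\pi_1\widehat N_{k+1}\to\pi_1\widehat N_k$ are trivial. So $C$ is connected and $\check H^1(C)=0$. By Alexander duality $H_2(O)=H_3(O)=0$, and thus $O$ is contractible.

It remains to see that $O$ is simply connected at infinity. First observe that the elements $\delta_j$ of stage $l$ contract in $\widehat N_l-C$. Indeed, $\delta_j\eta_j$ bounds a disk in $N_l\cap W_{l+1}$. The loop $\eta_j$ is a product of conjugates of $\mu^{\pm1}$ by loops in that set, and $\mu$ bounds a disk in $\bd\Delta_l\times D^2$.

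Now let $\gamma$ be a loop in $\widehat N_{k+1}-C$. It contracts in $\widehat N_k$, and it lies in $R=\widehat N_k-\operatorname{int}\widehat N_l$ for some $l>k$. We have $\pi_1\bd\widehat N_l=\pi_1S_l/\nc{\mu}$. So $\pi_1\bd\widehat N_l\to\pi_1\widehat N_l$ is onto, with kernel normally generated by the $\delta_j$ of stage $l$. By van Kampen's theorem, the same elements normally generate the kernel of $\pi_1R\to\pi_1\widehat N_k$. Therefore $\gamma$ contracts in $\widehat N_k-C$.

By Freedman's theorem $O$ is homeomorphic to $\R^4$. In its one-point compactification, $(\Sigma-\{q\})\cup\{\infty\}$ is a knot with group $G$ that is locally flat away from $\infty$.
\end{proof}

\begin{corollary}\label{C: perfect}
A group $G$ with perfect commutator subgroup is the group of a knot in $S^4$ with at most one singular point if and only if it satisfies \eqref{I: count}--\eqref{I: weight}.
\end{corollary}

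\begin{proof}
Necessity was proved in Section \ref{S: groups}. For sufficiency, apply Theorem \ref{T: perfect} to the unknot, with $Q=G'$. The Wang sequence embeds $H_0(\Z;H_2(G'))$ in $H_2(G)=0$, so the hypotheses hold.
\end{proof}

\begin{remark}
Gonz\'alez-Acu\~na, Gordon and Simon \cite[\S3]{GGS} construct groups satisfying Kervaire's conditions with $H_1(G')=0$ and $H_2(G';\mathbb Q)\neq0$. Duality in the infinite cyclic cover shows that these are not groups of locally flat knots in $S^4$. By Corollary \ref{C: perfect}, each is the group of a knot in $S^4$ with exactly one singular point. So some duality obstructions can be absorbed by a single point, while that of Theorem \ref{T: wu} survives every singular set.
\end{remark}

\begin{remark}
Theorem \ref{T: wu} concerns only the prime $2$. We do not know whether $\Z/5\rtimes\Z$, with the generator acting by multiplication by $2$, is the group of a wild knot in $S^4$.
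\end{remark}

\end{document}
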